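# Knots with a common Dehn surgery: finiteness below a quadratic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gainullin proved that a closed 3-manifold arises by Dehn surgery on only finitely many alternating knots. We prove the same for every class of knots whose twist number is $o(g^2)$, where $g$ is the Seifert genus. This covers homogeneous knots (in particular alternating and positive knots), Montesinos knots, and knots of bounded braid index, canonical genus or twist number. The hypothesis $o(g^2)$ cannot be weakened to $O(g^2)$.

## 1. Introduction

Knots lie in $S^3$ and are counted up to isotopy. Throughout, $Y$ is a closed, connected, orientable 3-manifold. We say that $K$ *yields* $Y$ if $S^3_r(K)$ is homeomorphic to $Y$ for some $r\in\mathbb Q$.

### Known results

Osoinach [Os] showed that infinitely many knots can yield the same manifold; see also [Te, AJLO]. Finiteness therefore requires a restriction on the knots or on the slopes.

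* Cooper and Lackenby [CL] proved finiteness for hyperbolic knots and slopes $p/q$ with $|q|>22$.
* Lackenby and Purcell [LP] proved it for prime alternating knots, when $Y$ has sufficiently large Gromov norm.
* Gainullin [Gai, Theorem 2] proved it for all alternating knots and all $Y$.

To my knowledge, Gainullin's theorem is the best previous result of this kind with no restriction on $Y$ or on the slope. Its proof uses two special properties of alternating knots: their Alexander polynomials have no gaps, and only finitely many of them share an Alexander polynomial. Both properties fail in the generality considered here.

### New results

Take a connected 4-valent graph in $S^2$ with $t$ vertices, and replace each vertex by a *row* of one or more half-twists of the same handedness. The *twist number* $t(K)$ is the least $t$ for which a diagram of $K$ arises in this way. In other words, it is the least number of twist regions in a diagram of $K$. The unknot has $t=0$.

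**Theorem A.** *Let $a,b$ be real numbers. If $H_1(Y)$ is finite, assume $a<2/|H_1(Y)|$. Then only finitely many knots $K$ with*
$$t(K)\le a\,g(K)^2+b$$
*yield $Y$. In particular, if $f(g)=o(g^2)$, then for every $Y$ only finitely many knots with $t(K)\le f(g(K))$ yield $Y$.*

Nontrivial alternating knots satisfy $t\le 6g-3$ (Lemma 6.1), so Theorem A contains Gainullin's theorem. Write $g_c(K)$ for the canonical genus, the least genus of a surface given by Seifert's algorithm.

**Corollary 1.1.** *Fix $Y$ and $n$. Only finitely many knots in each of the following classes yield $Y$:*

1. *knots with $g_c(K)\le n\,g(K)$, and in particular homogeneous knots;*
2. *knots having a diagram with at most $n$ negative crossings;*
3. *knots of braid index at most $n$;*
4. *Montesinos knots;*
5. *knots having a prime, twist-reduced diagram with at least six crossings in each twist region.*

The exponent in Theorem A is optimal.

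**Proposition 1.2.** *There are a manifold $Y$ and a constant $a$ such that infinitely many knots with $t(K)\le a\,g(K)^2$ yield $Y$.*

Theorem A follows from two results. The first is the main step.

**Theorem B.** *For every $Y$ and $n$, only finitely many knots with $t(K)\le n$ yield $Y$.*

Let $\operatorname{th}(K)$ be the knot Floer thickness: the difference between the largest and smallest values of (Alexander grading) − (Maslov grading) on $\widehat{HFK}(K)$. All Floer groups have coefficients in $\mathbb F=\mathbb Z/2$.

**Theorem C.** *For each rational homology sphere $Y$ there is a constant $C_Y$ such that, whenever $S^3_{p/q}(K)\cong Y$,*
$$\tfrac12\,t(K)\ \ge\ \operatorname{th}(K)\ \ge\ |q/p|\,g(K)^2-C_Y\,g(K).$$

Theorem C is a grading computation in the mapping cone. Similar computations were made by Hanselman [Han] for cosmetic surgeries and by McCoy [Mc] for characterizing slopes.

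Both proofs use the following bound [Gai, Theorem 7]. If $K$ is nontrivial and $S^3_{p/q}(K)\cong Y$ with $p\neq0$, then
$$|q|\le |H_1(Y)|+\dim HF_{\rm red}(Y).\tag{1}$$
Since $|p|=|H_1(Y)|$, only finitely many slopes can produce $Y$ from a nontrivial knot.

## 2. Discs and annuli after surgery

We write $\Delta(\cdot,\cdot)$ for the distance between slopes. Let $\lambda_1,\dots,\lambda_k$ be slopes on distinct boundary tori of a compact orientable 3-manifold. A *twisting surface* for these slopes is a properly embedded surface of one of two kinds:

* a disc bounded by some $\lambda_i$;
* an annulus bounded by $\lambda_i\cup\lambda_l$ with $i\ne l$.

Let $K$ be a knot. Let $D_1,\dots,D_k$, with $k\ge1$, be disjoint discs in $S^3$, each meeting $K$ transversely in exactly two points, both interior. Let $N$ be the exterior of $K\cup\partial D_1\cup\dots\cup\partial D_k$, with boundary tori $T_0$ around $K$ and $T_i$ around $\partial D_i$. Let $\mu$ be the meridian on $T_0$.

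The surface $P_i=D_i\cap N$ is a pair of pants. It has two boundary curves of slope $\mu$ on $T_0$, and one on $T_i$, whose slope we call $\lambda_i$. Put $P=\bigcup P_i$.

**Proposition 2.1.** *Suppose that $N$ contains no twisting surface for $\lambda_1,\dots,\lambda_k$. Then neither does the filling $N(\gamma)$, for any slope $\gamma\ne\mu$ on $T_0$.*

The proof uses Scharlemann's cycle argument and the parity rule [Sc, CGLS]. We apply the following observation three times.

> $(*)$ Let $S$ be an embedded connected orientable surface of genus one, and $R$ an embedded disc such that $R\cap S=\partial R$ is non-separating in $S$. Compressing $S$ along $R$ gives a connected planar surface with the same boundary as $S$.

*Proof.* Write $N(\gamma)=N\cup V$ and $d=\Delta(\gamma,\mu)\ge1$. Suppose that $N(\gamma)$ contains a twisting surface $A$. We may assume that:

* $A\cap V$ consists of $m$ meridian discs of $V$;
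* $Q=A\cap N$ is transverse to $P$, and $\partial A\cap P=\emptyset$;
* on $T_0$, each component of $\partial Q$ meets each component of $\partial P$ in exactly $d$ points.

Among all such twisting surfaces, both discs and annuli, choose $A$ to minimize $(m,|P\cap Q|)$ lexicographically. By hypothesis $m\geq1$. All arcs of $P\cap Q$ have their endpoints on $T_0$.

**Step 1. No circle of $P\cap Q$ bounds a disc in $P$ or in $Q$.**

If a circle bounds a disc in $P$, compress $A$ along an innermost such disc. One component of the result is a twisting surface of smaller complexity, a contradiction.

If a circle bounds a disc in $Q$, take an innermost one. It is essential in some $P_i$, hence parallel to a boundary curve of $P_i$. So $\lambda_i$ or $\mu$ bounds a disc in $N$. The first is excluded by hypothesis and the second by homology.

**Step 2. There is no Scharlemann disc in $P$.**

By this we mean a disc $R\subset P$ with the following properties. Its interior misses $Q$. Its boundary alternates between arcs of $P\cap Q$ and arcs of $\partial P$. The latter arcs all cross the same annulus $H$ of $T_0$ cut along $\partial Q$, in the same direction.

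Suppose $R$ exists. Along an arc of $P\cap Q$ in $\partial R$, the disc $R$ lies on one side of $A$. The two adjacent arcs of $\partial R$ meet $A$ from that side, and they do so at opposite ends of $H$. Hence both ends of $H$ abut the same side of $A$. In particular they are distinct curves.

Replace the two meridian discs that these curves bound in $A$ by the tube $H$. The resulting surface is orientable of genus one. The curve $\partial R$ is non-separating in it, since it has nonzero algebraic intersection with the core of $H$. Apply $(*)$ and push what remains of $H$ off $V$. This gives a twisting surface meeting $V$ in $m-2$ discs, a contradiction.

**Step 3. The arcs in $P_i$ are $dm$ parallel arcs joining its two meridional boundary curves.**

An outermost boundary-parallel arc would cut off a Scharlemann disc, so all arcs are essential. In a pair of pants, an essential arc from one boundary curve to itself meets every essential arc from another boundary curve to itself. So at most one meridional curve is joined to itself by arcs. Each meridional curve carries exactly $dm$ endpoints, so neither is. Finally, disjoint arcs joining the same two distinct boundary curves of a pair of pants are parallel.

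**Step 4. The knot $K$ crosses each $D_i$ once in each direction.**

Otherwise the two meridional curves of $\partial P_i$, with the boundary orientation, are coherently oriented on $T_0$. Label the components of $\partial Q\cap T_0$ by $\mathbb Z/m$, in the order in which these oriented curves meet them. Number the parallel arcs $e_1,\dots,e_{dm}$ along the first curve, shifting the labels so that $e_u$ starts on component $u$. Along the second curve the arcs appear in reverse order. So $e_u$ ends on component $c-u$, for a constant $c$.

Orient $Q$. The two endpoints of an arc of $P\cap Q$ have opposite signs as points of $\partial P\cap\partial Q$. Hence components $u$ and $c-u$ are oppositely oriented on $T_0$, and so are distinct. Thus $2u\equiv c \pmod m$ has no solution, which means that $m$ is even and $c$ is odd.

Choose $1\le u\le m/2$ with $2u+1\equiv c\pmod m$. The rectangle between $e_u$ and $e_{u+1}$ has two sides on $\partial P$. Both run in the positive direction from component $u$ to component $u+1$. So the rectangle is a Scharlemann disc, contrary to Step 2.

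**Step 5. Restrictions on the faces of $Q$.**

Call the arcs of $P\cap Q$ *edges*, and give those in $P_i$ the colour $i$. There are $E=kdm$ edges. Cutting $Q$ along them gives the *faces*.

A face containing a component of $\partial A$ also has a boundary component containing an edge, because $m\geq 1$. So it is not a disc. The boundary of a disc face $F$ therefore alternates between edges and *corners*, each corner spanning one of the $2k$ annuli of $T_0$ cut along $\partial P$. By Step 1, the interior of $F$ misses $P$.

*(a) The edges at the two ends of a corner of $F$ have different colours.*

Suppose both have colour $i$. The corner then spans an annulus $H$ joining the two meridional curves of $P_i$. By Step 4, $H$ abuts the same side of $P_i$ at both ends; call this the upper side. Then $F$ lies on the upper side of $P_i$ along the next edge. So the next corner also lies in $H$, and by Step 3 it crosses $H$ in the same direction.

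Continuing around $\partial F$, we find that $F$ lies on the upper side of $P_i$ along all its edges, and that all its corners cross $H$ in the same direction. Thus $\partial F$ is an embedded non-separating curve in the once-punctured torus $P_i\cup H$. By $(*)$, $\lambda_i$ bounds a disc in $N$, contrary to hypothesis.

*(b) $F$ does not have exactly two edges.*

Suppose it does. By (a), their colours $i,l$ differ. The two corners lie in annuli $H,H'$ running from $P_i$ to $P_l$, and these are distinct by Step 3. Both annuli abut $P_i$ on the side where $F$ lies, and likewise for $P_l$. So $P_i\cup H\cup H'\cup P_l$ is an orientable surface of genus one with boundary $\lambda_i\cup\lambda_l$. The curve $\partial F$ crosses $H$ once. By $(*)$, $N$ contains a twisting annulus, contrary to hypothesis.

**Step 6. Counting.**

Let $\phi$ be the number of disc faces. Since $\chi(A)=m-E+\sum_F\chi(F)$, summed over all faces,
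$$\phi\ge E-m+\chi(A).$$
Some side of an edge belongs to a face meeting $\partial A$. So the disc faces have *fewer than $2E$* edges in total, counted with multiplicity.

* If $k=1$, then $A$ is a disc and $\phi\ge1$. But (a) allows no disc faces.
* If $k=2$, the colours alternate around each disc face, so it has at least four edges by (b). As $E\ge2m$, the total is at least $4(E-m)\ge 2E$.
* If $k\ge3$, each disc face has at least three edges. As $E\ge 3m$, the total is at least $3(E-m)\ge2E$.

Each case is a contradiction. ∎

## 3. Sequences of Dehn fillings

Slopes on a torus $T$ are points of the projective line of $H_1(T;\mathbb R)$, and convergence of slopes refers to this line. If $s^j\to\lambda$ and $s^j\ne\lambda$, then the norms of the primitive classes $s^j$ tend to infinity. Hence $\Delta(s^j,x)\to\infty$ for every slope $x\ne\lambda$.

**Proposition 3.1.** *Let $M$ be a compact connected orientable 3-manifold whose boundary consists of tori $T_1,\dots,T_k$, with $k\geq1$. Let $\lambda_i$ be a slope on $T_i$, and suppose that $M$ has no twisting surface for these slopes. For each $i$, let $s_i^j\neq\lambda_i$ be slopes with $s_i^j\to\lambda_i$ as $j\to\infty$. Then the manifolds $Y_j=M(s^j_1,\dots,s^j_k)$ are not all homeomorphic.*

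Arguments of this type appear in [Go] for fillings that give $S^3$. We use Thurston's hyperbolization and hyperbolic Dehn filling theorems, Mostow rigidity, and the following standard facts about compact orientable 3-manifolds; see [Hat, Ja] and [AFW, Chapter 1].

**(F1)** In an irreducible manifold with empty or incompressible toral boundary, consider a family of disjoint incompressible tori cutting it into Seifert and hyperbolic pieces. This family contains the JSJ family, which is unique up to isotopy. It equals the JSJ family if no piece is $T^2\times I$ and no Seifert fibrations on the two sides of a torus have the same fibre slope. Conversely, fibre slopes never match across a JSJ torus when no piece is $T^2\times I$.

**(F2)** A Seifert manifold with nonempty boundary, other than a solid torus or $T^2\times I$, has a unique fibration up to isotopy, with one exception: the twisted $I$-bundle over the Klein bottle has two. A closed manifold has finitely many Seifert fibrations up to isomorphism, apart from fibrations over $S^2$ with at most two exceptional fibres.

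*Proof.* Suppose $Y_j\cong Y$ for all $j$. We pass to subsequences freely.

**Step 0. Reductions and notation.**

Choose a prime summand of $M$ with nonempty boundary. It has no twisting surface. Its fillings are connected summands of $Y$, of which there are finitely many up to homeomorphism. So we may assume that $M$ is irreducible.

If $M$ is a solid torus, its meridian $x$ differs from $\lambda_1$, and $|H_1(Y_j)|=\Delta(x,s_1^j)\to\infty$. If $M=T^2\times I$, then $\lambda_1\ne\lambda_2$ under the product identification, and $|H_1(Y_j)|=\Delta(s_1^j,s_2^j)\to\infty$. Both are impossible.

Thus $\partial M$ is incompressible, and no JSJ piece of $M$ is a solid torus or $T^2\times I$. Among all irreducible counterexamples, choose one with the fewest JSJ tori.

For a piece $W$, let $W_j$ be the result of filling those $T_i$ that lie in $\partial W$ along the slopes $s_i^j$. Call the other boundary tori of $W$ *inner*. If $W$ is hyperbolic and contains some $T_i$, then $W_j$ is hyperbolic for large $j$, with a closed geodesic whose length tends to zero.

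Fix a fibration of each Seifert piece $W$, and write $f$ for its fibre slope on any boundary torus. Call $T_i\subset\partial W$ *special* if $\lambda_i=f$. Any two boundary tori of $W$ are joined by a vertical annulus, so **$W$ has at most one special torus**.

For large $j$ the fibration extends over $W_j$. The core added at $T_i$ has multiplicity $\Delta(s_i^j,f)$. Write $s_i^j=\alpha_i^jx_i+\beta_i^jf$ in a fixed basis $x_i,f$.

* If $T_i$ is not special, then $|\alpha_i^j|\to\infty$ and $\beta_i^j/\alpha_i^j$ is bounded.
* If $T_i$ is special, then $|\beta_i^j/\alpha_i^j|\to\infty$.

If all boundary tori of $W$ are filled along non-fibre slopes, the Euler number $e$ is, up to sign and an additive constant, the sum of the ratios $\beta/\alpha$. Therefore:

> $(**)$ If $W$ has a special torus and the inner tori of $W_j$ are filled along fixed slopes other than $f$, then $|e|\to\infty$.

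**Step 1. $M$ has at least one JSJ torus.**

Suppose not. If $M$ is hyperbolic, then $Y$ is hyperbolic with arbitrarily short geodesics, which is absurd. So $M$ is Seifert fibred.

In the fibrations of $Y_j$, either some multiplicity or $|e|$ tends to infinity. By (F2), for large $j$ the base is $S^2$ and there are at most two exceptional fibres. If no torus were special, each filling would contribute an exceptional fibre, and $M$ would be a solid torus or $T^2\times I$. So there is a special torus. Then $(**)$ gives $|e|\to\infty$, and $H_1(Y_j)$ is finite of order at least $|e|$. This is a contradiction.

**Step 2. For large $j$, no $W_j$ is a solid torus.**

Otherwise we may assume that $W_j$ is a solid torus for all $j$, where $W$ is a Seifert piece with a single inner torus $T$. A fibred solid torus has base a disc and at most one exceptional fibre. As in Step 1, it follows that $W$ has a special torus $T_i$.

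Let $m^j\ne f$ be the meridian of $W_j$. Filling $W_j$ along $m^j$ gives $S^1\times S^2$, with Euler number zero. So the ratio $\beta/\alpha$ of $m^j$ tends to infinity in absolute value. That is, $m^j\to f$.

Let $M'$ be the closure of $M\setminus W$, with the slope $f$ on $T$ and the given slopes on its other boundary tori. It has no twisting disc, since its boundary is incompressible. A twisting annulus in $M'$ missing $T$ would be one in $M$. A twisting annulus ending on $T$ would extend to one in $M$, by adding a vertical annulus from $T$ to $T_i$.

So $M'$ has no twisting surface. Filling it along $m^j$ and the remaining $s_l^j$ gives $Y$. It has fewer JSJ tori than $M$, contradicting the choice of $M$.

Consequently each $W_j$ is irreducible with incompressible boundary. So $Y_j$ is irreducible, and the JSJ tori of $M$ are incompressible in $Y_j$. By (F1), they include the JSJ tori of $Y_j$.

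**Step 3. Each $T_i$ is special, and $\Delta(s_i^j,f)$ is bounded.**

If $T_i$ lies in a hyperbolic piece $W$, then $W_j$ is homeomorphic to a JSJ piece of $Y$. These finitely many pieces do not have arbitrarily short geodesics. So $T_i$ lies in a Seifert piece $W$.

Suppose $\Delta(s_i^j,f)\ge3$. Then $W_j$ is not an $I$-bundle, has a unique fibration, and lies in a Seifert JSJ piece $Z$ of $Y_j$. The incompressible tori $\partial W_j$ can be made vertical or horizontal in $Z$. They are not horizontal, since horizontal surfaces cut $Z$ into $I$-bundles. So $Z$ has a fibration with a fibre of multiplicity $\Delta(s_i^j,f)$.

Since $Z$ contains an incompressible torus, (F2) bounds such multiplicities in terms of $Y$. Hence $\Delta(s_i^j,f)$ is bounded, which forces $T_i$ to be special.

**Step 4. The gluing maps degenerate.**

Let $\tau_x(y)=y+(x\cdot y)x$ denote the action of a Dehn twist on the homology of a torus. After passing to a subsequence and renumbering, $\alpha_i^j$ and the residue of $\beta_i^j$ modulo $\alpha_i^j$ are independent of $j$. Then
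$$s_i^j=\tau_f^{\,n}(s_i^1),\qquad n=n(i,j),\qquad |n|\to\infty .$$

Call a piece *active* if it contains some $T_i$. By Step 3 it is then Seifert and contains exactly one. Let $W$ be active, and twist along a vertical annulus from $T_i$ to a chosen inner torus. This gives a fibre-preserving homeomorphism $W_1\to W_j$ that is $\tau_f^{\pm n}$ on the chosen torus and the identity on the other inner tori. It has two consequences.

* If $W_1\cong T^2\times I$, call $W$ a *product piece*. The identification of its two inner tori through $W_j$ differs from that through $W_1$ by $\tau_f^{\pm n}$.
* If $W_1$ is the twisted $I$-bundle over the Klein bottle, the fibre slopes of $W_j$ are $f$ and $\tau_f^{\pm n}(x)$, for a fixed slope $x\ne f$.

We need an elementary computation. Let $x_0,\dots,x_{b+1}$, with $b\geq1$, be primitive classes such that consecutive ones represent distinct slopes. Then
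$$\bigl|x_0\cdot\tau_{x_1}^{n_1}\cdots\tau_{x_b}^{n_b}(x_{b+1})\bigr|\to\infty\quad\text{as }\min_a|n_a|\to\infty.\tag{2}$$
Indeed, the intersection number is a polynomial of degree at most one in each $n_a$. The coefficient of $n_1\cdots n_b$ is $\prod_{a=0}^b x_a\cdot x_{a+1}\ne0$.

*Suppose first that all pieces are product pieces.* Then $Y_j$ is a torus bundle with monodromy $\psi\,\tau_{f_1}^{n_1}\cdots\tau_{f_b}^{n_b}$. Here $\psi$ is fixed, the $f_a$ are the fibre slopes of the pieces, and all $|n_a|\to\infty$. The trace has degree at most one in each $n_a$. Up to sign, the coefficient of $n_1\cdots n_b$ is the product, over the JSJ tori of $M$, of the distances between the fibre slopes on the two sides. This is nonzero. So the order $|\mathrm{trace}-2|$ of the torsion of $H_1(Y_j)$ tends to infinity, a contradiction.

*Otherwise*, the inner tori of the non-product pieces are joined in pairs by chains of $b\ge0$ product pieces. Consider a chain, with fibre slopes $f_1,\dots,f_b$, and identify its tori using $Y_1$. Slopes $x,y$ at its two ends have distance
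$$\bigl|x\cdot\tau_{f_1}^{n_1}\cdots\tau_{f_b}^{n_b}(y)\bigr|\tag{3}$$
in $Y_j$, where all $|n_a|\to\infty$.

Suppose $x$ and $y$ are fibre slopes of the filled end pieces. Each is either a fibre slope of the unfilled piece, or has the form $\tau_f^{\pm n}(x')$ described above. Fibre slopes do not match across the JSJ tori of $M$. So (3) is either a nonzero constant or an expression of the form (2). In both cases it is nonzero for large $j$. By (F1), the JSJ pieces of $Y_j$ are exactly the $W_j$ with $W$ not a product piece.

On each boundary torus of a JSJ piece of $Y$, define the *preferred slopes* as follows.

* For a Seifert piece, they are the fibre slopes of its fibrations.
* For a hyperbolic piece, they are the slopes for which at most one other slope is strictly shorter on the cusp. There are at least two of these.

These finite sets are preserved by homeomorphisms. Hyperbolic pieces are not active, so their preferred slopes do not depend on $j$.

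If some chain has $b\ge1$, choose preferred slopes $x\ne f_1$ and $y\ne f_b$ at its ends, independent of $j$. By (2), their distance in $Y_j$ tends to infinity. But only finitely many distances occur between preferred slopes on the two sides of a JSJ torus of $Y$.

So there are no product pieces. Take an active piece $W$. On each inner torus, choose a preferred slope of the piece on the other side, independent of $j$ and different from $f$. Fill $W_j$ along these slopes. By $(**)$, the Euler numbers are unbounded. But by (F2), only finitely many Euler numbers arise by filling a Seifert JSJ piece of $Y$ along preferred slopes of its neighbours. This is the final contradiction. ∎

## 4. Proof of Theorem B

Let $K,D_1,\dots,D_k$ and $N$ be as in Section 2. For $\mathbf n\in\mathbb Z^k$, let $K(\mathbf n)$ be obtained by inserting $n_i$ full twists at $D_i$. These knots form a *twist family with $k$ discs*. A single knot counts as a family with no discs.

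Let $\mu_i$ be the meridian on $T_i$. Filling each $T_i$, $i\ge1$, along $\mu_i-n_i\lambda_i$ turns $N$ into the exterior of $K(\mathbf n)$, with meridian $\mu$.

Knots of bounded twist number lie in finitely many twist families. Indeed, there are finitely many choices for the 4-valent graph, the direction of each row, and the parity of its number of half-twists. So it suffices to show that each twist family contains only finitely many knots yielding $Y$.

Suppose not, and choose a counterexample with $k$ minimal. Then $k\ge1$, and there are pairwise distinct nontrivial knots $K(\mathbf n^j)$ yielding $Y$.

*First, $|n_i^j|\to\infty$ for each $i$.* Otherwise $n_i^j$ is constant along a subsequence, and that subsequence lies in a family with $k-1$ discs. Hence the slopes $s_i^j=\mu_i-n_i^j\lambda_i$ converge to $\lambda_i$.

*Second, $N$ has no twisting surface for $\lambda_1,\dots,\lambda_k$.* Suppose one has a boundary curve on $T_i$. Twisting along it is an orientation-preserving homeomorphism of $N$ that is the identity on $T_0$. It changes the parameter $n_i$ by $\pm1$ and, in the annulus case, one other parameter by $\pm1$. So every $K(\mathbf n)$ is isotopic to some $K(\mathbf n')$ with $n'_i=0$. This contradicts the minimality of $k$.

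Now $Y\cong N(\gamma^j,s_1^j,\dots,s_k^j)$ for slopes $\gamma^j\ne\mu$ on $T_0$. The distance $\Delta(\gamma^j,\mu)$ is the denominator of the surgery slope on $K(\mathbf n^j)$. It is bounded, by (1) if the slope is nonzero and trivially otherwise. After passing to a subsequence there are two cases.

* *The slope $\gamma^j=\gamma$ is constant.* By Proposition 2.1, $N(\gamma)$ has no twisting surface. This contradicts Proposition 3.1 for $M=N(\gamma)$.

* *The slopes $\gamma^j$ are pairwise distinct.* Then $\gamma^j\to\mu$. The curve $\mu$ has odd linking number with $K$, while each $\lambda_i$ has even linking number with $K$. So $\mu$ neither bounds a disc in $N$ nor cobounds an annulus with any $\lambda_i$. Thus $N$ has no twisting surface for $\mu,\lambda_1,\dots,\lambda_k$. This contradicts Proposition 3.1 for $M=N$. ∎

## 5. Proofs of Theorems C and A

Theorem C is trivial for the unknot, so let $g=g(K)\ge1$.

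### The first inequality

Let $D$ be a diagram of $K$ with $c$ crossings in $t(K)$ rows. Let $s_A$ and $s_B$ count the circles in its all-$A$ and all-$B$ resolutions. Lowrance [Lo] proved that the thickness is at most the Turaev genus, so
$$\operatorname{th}(K)\le\tfrac12(2+c-s_A-s_B).$$
Replacing a row of $\ell$ crossings by one crossing lowers both $c$ and $s_A+s_B$ by $\ell-1$. Doing this to every row gives a link diagram with $t(K)$ crossings and $s_A+s_B\ge2$. Hence $\operatorname{th}(K)\le t(K)/2$.

### The mapping cone

By mirroring, and treating the two orientations of $Y$ separately, we may assume that $Y=S^3_{p/q}(K)$ as oriented manifolds, with $p,q>0$. We recall the surgery formula of [OS2], in the form given in [NW] and [Gai, §§2, 3.1].

Let $C$ be the reduced model of $CFK^\infty(K)$, and put
$$A_s=H_*\bigl(C\{i\ge0\text{ or }j\ge s\}\bigr),\qquad B=H_*\bigl(C\{i\ge0\}\bigr)\cong HF^+(S^3).$$
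There are $\mathbb F[U]$-module maps $v,h\colon A_s\to B$, of Maslov degrees $0$ and $-2s$. The map $v$ is onto, and it is an isomorphism for $s\ge g$.

For $u\in\mathbb Z$, let $A(u)$ be a copy of $A_{\lfloor u/q\rfloor}$ and $B(u)$ a copy of $B$. Let $\mathcal D\colon\bigoplus A(u)\to\bigoplus B(u)$ be the sum of the maps $v\colon A(u)\to B(u)$ and $h\colon A(u)\to B(u+p)$. Then
$$HF^+(Y)\cong\ker\mathcal D$$
as absolutely graded $\mathbb F[U]$-modules.

An element of $A(u)$ of Maslov grading $M$ has absolute grading $M+\sigma_u$. For $0\le u<p$, the shift $\sigma_u$ is the corresponding correction term of $p/q$-surgery on the unknot. The other shifts are determined by the homogeneity of $\mathcal D$, which gives
$$\sigma_{u+p}=\sigma_u+2\lfloor u/q\rfloor.\tag{4}$$

The kernel of $U$ on $HF^+(Y)$ is finite-dimensional. Let $\kappa(Y)$ be its largest grading.

### The second inequality

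By [OS1], $\widehat{HFK}(K,g)$ is nonzero, say in Maslov grading $M$, and $\widehat{HFK}(K,s)=0$ for $s>g$.

The chain map inducing $v\colon A_{g-1}\to B$ is a projection. Its kernel is
$$C\{i<0,\ j\ge g-1\}=C\{i=-1,\ j=g-1\}.$$
This is a copy of $\widehat{HFK}(K,g)$ with grading lowered by two, on which $U$ acts as zero. Since $v$ is onto, this group injects into $A_{g-1}$. So there is a nonzero $x_0\in A_{g-1}$ of Maslov grading $M-2$ with $v(x_0)=0$ and $Ux_0=0$.

Put $u=qg-1$ and regard $x_0$ as an element of $A(u)$. For $a\geq1$ we have $\lfloor (u+ap)/q\rfloor\ge g$, so we may define
$$x_a=v^{-1}h(x_{a-1})\in A(u+ap).$$
After the first step, the Maslov grading drops by at least $2g$ each time. Since $B$ vanishes in negative gradings, $x_a=0$ for large $a$. The sum $\sum_{a\ge0} x_a$ is a nonzero homogeneous element of $\ker\mathcal D$ killed by $U$. Hence
$$M-2+\sigma_u\le\kappa(Y).\tag{5}$$

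Write $u=u_0+np$ with $0\le u_0<p$, and put $w=qg/p$. Then $n\ge0$ and $w-1\le n\le w$, so $n(n-1)\ge w^2-3w$. By (4),
$$\sigma_u-\sigma_{u_0}=2\sum_{a=0}^{n-1}\Bigl\lfloor\frac{u_0+ap}{q}\Bigr\rfloor\ \ge\ \frac pq\,n(n-1)-2n\ \ge\ \frac qp\,g^2-\Bigl(3+\frac{2q}p\Bigr)g.\tag{6}$$

There is a spectral sequence from $\widehat{HFK}(K)$ to $\widehat{HF}(S^3)$. So $\widehat{HFK}(K)$ is nonzero in Maslov grading $0$ and some Alexander grading $s\le g$. Therefore $\operatorname{th}(K)\ge(g-M)-s\ge-M$. Combining this with (5) and (6),
$$\operatorname{th}(K)\ge\frac qp\,g^2-\Bigl(3+\frac{2q}p\Bigr)g+\sigma_{u_0}-\kappa(Y)-2.$$
By (1), there are finitely many possibilities for $(p,q,u_0)$, and $\sigma_{u_0}$ depends only on these. Since $g\ge1$, Theorem C follows. ∎

### Proof of Theorem A

Let $K$ yield $Y$, with $t(K)\le a\,g(K)^2+b$.

If $H_1(Y)$ is infinite, the slope is $0$. Then $Y$ determines $g(K)$, by Gabai's theorem that a minimal genus Seifert surface caps off to a minimal genus surface in the $0$-surgery [Gab, Corollary 8.3].

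If $H_1(Y)$ is finite, Theorem C gives
$$\frac{2}{|H_1(Y)|}\,g(K)^2-2C_Y\,g(K)\le t(K)\le a\,g(K)^2+b .$$
This bounds $g(K)$, since $a<2/|H_1(Y)|$.

In both cases $g(K)$, and hence $t(K)$, is bounded. Theorem B now applies. For the last assertion, if $f(g)=o(g^2)$, then for every $a>0$ there is $b$ with $f(g)\le ag^2+b$ for all $g$. ∎

## 6. Classes of knots, and optimality

The following count goes back to Brittenham [Br] and Stoimenow [St].

**Lemma 6.1.** *A nontrivial knot satisfies $t(K)\le6g_c(K)-3$.*

*Proof.* Among diagrams realizing $g_c=g_c(K)$, take one with the fewest crossings. It has no nugatory crossing, since removing one does not change the genus of the canonical surface. So its Seifert graph is connected, has no separating edge, and has first Betti number $2g_c\geq2$.

A Seifert circle of valence two has both crossings on the same side, since otherwise both edges would separate. It therefore bounds a bigon face of the diagram.

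Suppress the vertices of valence two. The resulting graph has all valences at least three, so it has at most $3(2g_c-1)$ edges. Each edge corresponds to a single crossing or a chain of bigons. After Reidemeister II moves, each chain becomes a row or disappears. ∎

*Proof of Corollary 1.1.* By Theorem A, it suffices in each case to bound $t$ linearly in $g$.

1. Apply Lemma 6.1. Homogeneous knots, which include alternating and positive knots, have $g_c=g$ by Cromwell [Cr].

2. Suppose the diagram has $c$ crossings, $s$ Seifert circles and writhe $w\ge c-2n$. Bennequin's inequality for diagrams [Be, Ya] says that $2g-1\ge w-s$. So $g_c\le(c-s+1)/2\le g+n$, and Lemma 6.1 applies.

3. Ito [It] proved that a knot of braid index $\beta\geq2$ has crossing number at most $C_\beta(2g-1+\beta)$. Here $C_2=1$, $C_3=5/3$, and $C_\beta=2\beta-5$ for $\beta\ge4$. The twist number is at most the crossing number.

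4. Two-bridge knots are alternating, so let $K$ consist of $r\ge3$ rational tangles and $e$ further half-twists. Hirasawa and Murasugi [HM, Theorems 3.1 and 3.2] compute $g$ from a suitable continued fraction for each tangle. Let $L$ be the total number of entries in these fractions, so that $t\le L+1$.

   For their odd type, the fractions have the form $[2a_1,b_1,\dots,2a_h,b_h]$ with nonzero entries, and $2g=\sum|b_j|+|e|-1$, summed over all tangles. For their even type, $2g$ equals $L+1$, $L-1$ or $L-1-2\ell$. In the last case $r$ is even and $\ell$ is at most the length of the shortest fraction, so $\ell\le L/4$. In every case $2g\ge L/2-1$, and so $t\le4g+3$.

5. A diagram with one twist region is alternating. If there are at least two, Futer and Purcell [FP] proved that $g\ge t/6+1/2$. ∎

*Proof of Proposition 1.2.* Teragaito [Te] constructed distinct knots $K_n$, $n\ge0$, whose $4$-surgeries are all the same Seifert fibred space. The knot $K_n$ is obtained from $K_0$ by twisting $n$ times along a fixed annulus $R\subset S^3$ (see also [BGL]), and $g(K_n)=2n+2$ [Te, Remark 6.1].

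Fix a piecewise linear product neighbourhood $(\mathbb R/\mathbb Z)\times[0,1]\times[0,1]$ of $R$. Choose it so that a polygonal representative of $K_0$ meets it in finitely many arcs $z\mapsto(\theta,y,z)$. Then $K_n$ is obtained by replacing these with the arcs $z\mapsto(\theta+nz,y,z)$.

Fix a triangulation on which the embedding of the product is linear. It cuts each new arc into $O(n)$ straight segments. So $K_n$ is a polygon with $O(n)$ edges, and a generic projection has $O(n^2)$ crossings. Hence $t(K_n)\le a\,g(K_n)^2$ for some constant $a$. ∎

**Remark.** Theorem A does not settle finiteness for all quasi-alternating knots or all adequate knots. Theorem C does bound the genus of the knots yielding $Y$ in any class of bounded thickness, such as quasi-alternating knots or knots of bounded Turaev genus. For these classes, Theorem B reduces the question to bounding the twist number.
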